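\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Non-cyclic Universal Sets for Polynomial Inscriptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D12, 53A04}
\keywords{Inscription problems, Jordan curves, Center-chord transform, Lagrangian tori, Maslov class}

\begin{abstract}
Greene and Lobb asked which sets of $2d+2$ points of the plane can be mapped into every smooth Jordan curve by a non-constant complex polynomial of degree at most $d$. They conjectured that these are exactly the cyclic and the cyclically reducible sets. We disprove this conjecture, with counterexamples for every $d\geq4$, $d\neq7$. Two constructions are given. One lifts a set of five points and uses degree theory. The other uses center-chord coordinates and a pair of Lagrangian tori. It yields an explicit set of twelve points which is not cyclic and admits no reduction at all, cyclic or otherwise.
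\end{abstract}

\maketitle

\section{Introduction}

An inscription problem asks whether a given finite set can be placed on every Jordan curve by a map of a given class. The oldest one is Toeplitz's square peg problem, which has a large literature (\cite{Matschke}). Symplectic geometry has led to much recent progress. Every smooth Jordan curve inscribes every rectangle (\cite{GL21}) and every cyclic quadrilateral (\cite{GL23}), up to similarity, and rectangles are inscribed in all rectifiable curves (\cite{AI}). Since the curve may be a circle, the cyclic quadrilaterals are the only ones inscribed in all smooth curves.

Orientation-preserving similarities are the complex polynomials of degree one, and in \cite{GL24} Greene and Lobb pass to higher degrees. Let us call a finite set $Q\subset\C$ {\it $d$-universal} if, for every smooth Jordan curve $\gamma\subset\C$, there is a non-constant $p\in\C[z]$ of degree at most $d$ with $p(Q)\subset\gamma$. A parameter count shows that the critical size is $|Q|=2d+2$. The motivating problem of \cite{GL24} is to find all $d$-universal sets of this size.

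A set is {\it cyclic} if it lies on a circle. By a {\it reduction} of a set $Q$ of $2d+2$ points we mean a pair $(s,b)$, where $s$ is a polynomial of degree $m\geq2$ and $b$ is a positive integer, such that
\begin{equation}\label{eq:reduction}
mb\leq d,\qquad |s(Q)|\leq 2b+2 .
\end{equation}
If $s(Q)$ is $b$-universal, then $Q$ is $d$-universal, by composition. The set $Q$ is {\it cyclically reducible} if it has a reduction with $s(Q)$ cyclic. The answer proposed in \cite[Conjecture 1.7]{GL24} reads:
\begin{quote}
{\it A set of $2d+2$ points is $d$-universal if and only if it is cyclic or cyclically reducible.}
\end{quote}
For $d=1$ this is the theorem of \cite{GL23}. In support of it, Greene and Lobb prove that six concyclic points are $2$-universal, and that the vertices of two concyclic regular $(d+1)$-gons form a $d$-universal set.

Our main result, Theorem \ref{thm:main}, is that {\it the conjecture is false for every $d\geq4$, $d\neq7$}. The counterexamples are of two kinds.

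The simpler ones come from the fact that almost every set of $2e+1$ points is $e$-universal. Taking preimages of five points under a polynomial, we get counterexamples for $d=4,6$ and all $d\geq8$. These sets do have a reduction, although not a cyclic one. One could therefore hope to rescue the conjecture by asserting only that a universal set without reductions is cyclic.

This fails too. We shall prove that the twelve points
\begin{equation}\label{eq:twelve}
x\pm\sqrt{41-x^2+\Big(40+\frac{48}{x}\Big)i}\ ,\qquad x\in\{1,2,3,4,-4,-6\},
\end{equation}
form a $5$-universal set which is not cyclic and has no reduction.

The second construction takes its center-chord language from the work of Craizer, Domitrz and Rios on improper affine spheres (\cite{CDR}). They describe a pair of Lagrangian submanifolds by centers $x$ and half-chords $y$, with generating function $\frac12(S^+(x+y)-S^-(x-y))$. They obtain a second real geometry by rotating the chords and taking the pair to be complex conjugate. Here the chords \eqref{eq:twelve} are common zeros of two such generating functions. Their centers are real, and complex conjugation carries the space of polynomials that collapse these chords to its own annihilator. This turns the inscriptions into intersection points of two Lagrangian tori, related by a unitary rotation of chords.

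To intersect the tori we follow the argument that Greene and Lobb use for six concyclic points: Lagrangian surgery, and then a theorem of Fukaya and Irie. The new point is that it applies to configurations that do not come from a circle. We do not treat the ``if'' half of the conjecture, and our examples leave the degrees $d=2,3,7$ undecided.

The plan is the following. In section 2 we prove an inscription theorem for linear spaces of sextuples. In section 3 we construct the two families of universal sets. In section 4 we determine their reductions and deduce the main result.

\section{Symplectic description of inscriptions}

\subsection{Centers and chords}

Write $\one=(1,\dots,1)\in\C^6$. We say that a complex subspace $V\subset\C^6$ of dimension $3$ is {\it balanced} if
\begin{equation}\label{eq:clean}
V\cap\overline V=\C\one
\end{equation}
and there are non-zero real numbers $c_1,\dots,c_6$ such that
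\begin{equation}\label{eq:herm}
\sum_{j=1}^6c_j\,u_j\overline{v_j}=0\qquad\text{for all }u,v\in V.
\end{equation}

\begin{lemma}\label{lem:split}
If $V$ is balanced, then exactly three of the $c_j$ are positive. If these are $c_1,c_2,c_3$, then $\pi_+(v)=(v_1,v_2,v_3)$ and $\pi_-(v)=(v_4,v_5,v_6)$ are isomorphisms $V\to\C^3$.
\end{lemma}
\begin{proof}
Take $u=v$ in \eqref{eq:herm}. If the coordinates of $v\in V$ with $c_j>0$ vanish, then so do the others, and conversely. Hence $V$ projects injectively to both groups of coordinates, and each group has at least three elements.
\end{proof}

\begin{remark}
By \eqref{eq:herm}, the triples $\pi_+(v)$ and $\pi_-(v)$ have the same center of mass $x$ for the weights $|c_j|$. Their displacements from $x$, which play the role of half-chords, have the same weighted norm. So $\pi_-\circ\pi_+^{-1}$ has the form $(x,y)\mapsto(x,Uy)$, with $U$ unitary. The rotated center-chord transform of \cite{CDR} involves the map $(x,y)\mapsto(x,iy)$, which for pairs of points in the plane sends one diagonal of a square to the other.
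\end{remark}

\subsection{A pair of Lagrangian tori}

The aim of this section is the following inscription theorem.

\begin{theorem}\label{thm:balanced}
Let $V$ be balanced and let $\gamma\subset\C$ be a smooth Jordan curve. Then $V\cap\gamma^6$ contains a vector that is not a multiple of $\one$.
\end{theorem}

Number the coordinates as in Lemma \ref{lem:split}. By \eqref{eq:herm}, on $V$ we have
$$
\omega:=\frac i2\sum_{j=1}^3|c_j|\,dv_j\wedge d\overline{v_j}=\frac i2\sum_{j=4}^6|c_j|\,dv_j\wedge d\overline{v_j}.
$$
Thus $(V,\omega)$ is isomorphic to the standard symplectic $\C^3$, and both tori
$$
L_\pm=\pi_\pm^{-1}(\gamma^3)
$$
are Lagrangian. Their intersection is $V\cap\gamma^6$. It contains the circle $\Delta=\{w\one: w\in\gamma\}$.

\begin{lemma}\label{lem:delta}
At the points of $\Delta$ we have $TL_+\cap TL_-=T\Delta$. The loop $\Delta$ has Maslov index $\pm6$ in $L_+$.
\end{lemma}
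\begin{proof}
Let $\tau$ be the unit tangent of $\gamma$ at $w$. At $w\one$, the intersection of the two tangent spaces is $V\cap\tau\R^6=\tau(V\cap\R^6)$. By \eqref{eq:clean} this is $\tau\R\one$. In the coordinates $\pi_+$, the tangent space of $L_+$ is $\tau\R^3$. So the Maslov index is the degree of $\tau^6$, and $\tau$ has degree $\pm1$.
\end{proof}

We shall need two known results. The first is Po\'zniak's normal form (\cite[\S3.4]{Pozniak}). If two Lagrangian submanifolds $L_+,L_-$ intersect cleanly along a compact submanifold $\Delta$, then a neighborhood of $\Delta$ is symplectomorphic to a neighborhood of $\Delta$ in $T^*L_+$, in such a way that $L_+$ becomes the zero section and $L_-$ the conormal bundle of $\Delta$. The second is due to Fukaya (\cite[Theorem 12.1]{Fukaya}), with foundations supplied by Irie (\cite{Irie}).

\begin{theorem}[Fukaya, Irie]\label{thm:FI}
Let $L\subset\C^n$ be a closed, connected, embedded Lagrangian submanifold which is orientable, spin and aspherical. Then $\pi_1(L)$ has an element of Maslov index $2$ whose centralizer has finite index.
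\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
Suppose that $L_+\cap L_-=\Delta$. This intersection is clean by Lemma \ref{lem:delta}, and the normal bundle of $\Delta$ in $L_+$ is trivial. So a neighborhood of $\Delta$ is identified with a neighborhood of $S^1\times\{0\}$ in $T^*S^1\times\C^2$, where
$$
L_+=S^1\times\R^2,\qquad L_-=S^1\times i\R^2 .
$$
Let $\Gamma\subset\C\setminus\{0\}$ be a smooth embedded curve in the closed first quadrant, obtained from the two positive half-axes by rounding the corner in a small disc. Then
$$
H=\{\zeta u:\ \zeta\in\Gamma,\ u\in\R^2,\ |u|=1\}
$$
is an embedded Lagrangian cylinder, equal to $\R^2\cup i\R^2$ outside a small ball (\cite{Polterovich}). Replace $L_+\cup L_-$ by $S^1\times H$ near $\Delta$. We obtain a closed embedded Lagrangian submanifold $L\subset V$.

Let $T$ be the boundary of a tubular neighborhood of $\Delta$ in $L_+$, chosen in the region where $L=L_+$. The torus $T$ cuts $L$ into two pieces $M_\pm$. Each is diffeomorphic to the complement of an open tubular neighborhood of the diagonal circle in a $3$-torus, that is, to $S^1\times\Sigma$, where $\Sigma$ is a $2$-torus minus an open disc. Both pieces are orientable and aspherical, and $\pi_1(T)$ injects in both $\pi_1(M_\pm)$. Hence $L$ is orientable and aspherical. Being an orientable $3$-manifold, it is spin.

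Let $\lambda\in\pi_1(L)$ be given by Theorem \ref{thm:FI}, and let $N$ be the normal closure of $\pi_1(T)$ in $\pi_1(L)$. The quotient of $\pi_1(S^1\times\Sigma)$ by the normal closure of its boundary group is $\Z^2$. So van Kampen's theorem gives
$$
\pi_1(L)/N\cong\Z^2*\Z^2 .
$$
In this free product, only the identity has a finite conjugacy class. Since $\lambda$ has finitely many conjugates, $\lambda\in N$.

A loop in $T$ has the same Maslov index in $L$ as in $L_+$, where it is homotopic to a multiple of $\Delta$. By Lemma \ref{lem:delta}, the Maslov homomorphism sends $\pi_1(T)$, and hence $N$, into $6\Z$. But $\lambda$ has index $2$, a contradiction.
\end{proof}

\section{Two families of universal sets}

We now construct the examples. The first family consists of the endpoints of six chords with real centers, and relies on Theorem \ref{thm:balanced}. The second consists of preimages of sets with an odd number of points.

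\subsection{Center-chord sets}

Let $x_1,\dots,x_6$ be distinct real numbers with sum zero, and write
$$
R(x)=\prod_{j=1}^6(x-x_j)=x^6+e_2x^4-e_3x^3+e_4x^2-e_5x+e_6 .
$$
Assume that $e_6>0$ and $e_5\neq0$. Put
\begin{equation}\label{eq:const}
\beta=2i\sqrt{e_6},\qquad \kappa=\frac{4e_5}{\beta},\qquad \nu=2e_3,\qquad \alpha=-e_2-\frac\kappa2 .
\end{equation}
Then $\beta$ and $\kappa$ are non-zero and purely imaginary, $\nu$ is real, and
\begin{equation}\label{eq:alpha}
\alpha+\overline\alpha=-2e_2,\qquad \alpha-\overline\alpha=-\kappa .
\end{equation}
Choose half-chords $y_j\in\C$ so that $(x_j,y_j)$ lies on the curve
\begin{equation}\label{eq:curve}
y^2=\alpha-x^2+\frac\beta x .
\end{equation}
We call $Q=\{x_j\pm y_j:\ 1\leq j\leq6\}$ the {\it center-chord set} with centers $x_1,\dots,x_6$.

\begin{theorem}\label{thm:cc}
Every center-chord set is $5$-universal.
\end{theorem}

The inscriptions will be linear combinations of $1$ and
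$$
f(z)=z^4-2\alpha z^2-4\beta z,\qquad
g(z)=zf(z)+\kappa z^3+\nu z^2+\varepsilon z,
$$
where $\varepsilon=\alpha^2-\kappa\alpha-4e_4$. Their values on $Q$ are described by the Laurent polynomials
$$
F(x)=-2\kappa x^2-2\nu x-\frac{\kappa\beta}{x},\qquad
G(x)=-4\kappa x^3-2\nu x^2+2\kappa\alpha x+\frac{\nu\beta}{x}.
$$

\begin{lemma}\label{lem:values}
There are constants $A,B$ such that, for every $j$ and both signs,
$$
f(x_j\pm y_j)=F(x_j)+A,\qquad g(x_j\pm y_j)=G(x_j)+B .
$$
\end{lemma}
\begin{proof}
For a polynomial $h$ write $h(x\pm y)=h_0\pm yh_1$, where $h_0$ and $h_1$ are polynomials in $x$ and $y^2$. Thus $yh_1=\frac12(h(x+y)-h(x-y))$ is the center-chord generating function of $h$. We have
\begin{align*}
f_1&=4x(x^2+y^2-\alpha)-4\beta,\\
f_0&=(x^2+y^2)^2+4x^2y^2-2\alpha(x^2+y^2)-4\beta x .
\end{align*}
On the curve \eqref{eq:curve} these become
$$
f_1=0,\qquad f_0=-4x^4+4\alpha x^2-\alpha^2+\frac{\beta^2}{x^2}.
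$$
Still on this curve, we find
\begin{equation}\label{eq:g1}
g_1=f_0+\kappa\Big(2x^2+\alpha+\frac\beta x\Big)+2\nu x+\varepsilon=-\frac{4R(x)}{x^2}.
\end{equation}
The last equality uses $4\alpha+2\kappa=-4e_2$, $2\nu=4e_3$, $\kappa\beta=4e_5$ and $\beta^2=-4e_6$. Also
$$
g_0-xg_1=(y^2-x^2)(2\kappa x+\nu)=G(x)+\alpha\nu+2\kappa\beta .
$$
At $(x_j,y_j)$ we have $f_1=g_1=0$. The last formula then gives the value of $g$, and the first equality in \eqref{eq:g1} gives $f_0=F(x_j)-\kappa\alpha-\varepsilon$.
\end{proof}

From now on we identify a function of $x$ with the vector of its values at $x_1,\dots,x_6$.

\begin{proposition}\label{prop:balanced}
The subspace $V\subset\C^6$ spanned by $\one,F,G$ is balanced.
\end{proposition}
\begin{proof}
As the centers are real,
$$
\overline F=2\kappa x^2-2\nu x-\frac{\kappa\beta}{x},\qquad
\overline G=4\kappa x^3-2\nu x^2-2\kappa\overline\alpha x-\frac{\nu\beta}{x}.
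$$
Using \eqref{eq:alpha}, we get
$$
F-\overline F=-4\kappa x^2,\qquad G+\overline G=-4\nu x^2-2\kappa^2x .
$$
So $V+\overline V$ contains $1$, $x^2$ and $x$. Since it contains $F$ and $G$, it then contains $x^{-1}$ and $x^3$. These five functions are linearly independent on six distinct non-zero points. Both $V$ and $\overline V$ contain $\one$ and have dimension at most $3$. Hence $\dim V=3$ and \eqref{eq:clean} holds.

Let $c_j=x_j/R'(x_j)$, which is real and non-zero, and write $[h]=\sum_jc_jh(x_j)$. Consider the identity
$$
\frac1{R(z)}=\sum_{j=1}^6\frac1{R'(x_j)(z-x_j)} .
$$
Expanding it at infinity, and evaluating it at $z=0$, we obtain $[x^k]=0$ for $-1\leq k\leq3$ and
$$
[x^4]=1,\qquad [x^5]=0,\qquad [x^6]=-e_2,\qquad [x^{-2}]=-\frac1{e_6}=\frac4{\beta^2}.
$$
Therefore $[1]=[F]=[G]=0$, and
\begin{align*}
[F\overline F]&=-4\kappa^2+\kappa^2\beta^2\cdot\frac4{\beta^2}=0,\\
[G\overline F]&=(8\kappa\nu-4\kappa\nu)-\kappa\nu\beta^2\cdot\frac4{\beta^2}=0,\\
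[G\overline G]&=16\kappa^2e_2+\big(8\kappa^2(\alpha+\overline\alpha)+4\nu^2\big)-\nu^2\beta^2\cdot\frac4{\beta^2}=0 .
\end{align*}
These six identities and their conjugates give \eqref{eq:herm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cc}]
Let $\gamma$ be a smooth Jordan curve. By Proposition \ref{prop:balanced} and Theorem \ref{thm:balanced}, some vector $a_0\one+a_1F+a_2G$ with $(a_1,a_2)\neq(0,0)$ lies in $\gamma^6$. The polynomial
$$
p=a_0+a_1(f-A)+a_2(g-B)
$$
has degree $4$ or $5$, and $p(Q)\subset\gamma$ by Lemma \ref{lem:values}.
\end{proof}

\begin{example}\label{ex:twelve}
For the centers $1,2,3,4,-4,-6$ we have
$$
R(x)=x^6-41x^4+60x^3+364x^2-960x+576 .
$$
Then \eqref{eq:const} gives $\beta=48i$, $\kappa=-80i$, $\nu=-120$ and $\alpha=41+40i$, so the center-chord set is \eqref{eq:twelve}. Its data are as follows.
$$
\begin{array}{c|r|c|c|r|r|r}
j&x_j&y_j^2&|y_j|^4&F(x_j)/80&G(x_j)/80&1680\,c_j\\ \hline
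1&1&40+88i&2^7\cdot73&-45+2i&83-150i&-8\\
2&2&37+64i&5\cdot1093&-18+8i&172-168i&35\\
3&3&32+56i&2^6\cdot5\cdot13&-7+18i&267-162i&-40\\
4&4&25+52i&3329&32i&368-90i&14\\
5&-4&25+28i&1409&32i&-272+90i&-2\\
6&-6&5+32i&1049&-10+72i&-372-360i&1
\end{array}
$$
\end{example}

\subsection{Lifts of odd sets}

With one point fewer than the critical number, no symplectic condition is required. For $e=1$, the next statement is the familiar fact that a smooth Jordan curve inscribes every triangle (see \cite{Nielsen}).

\begin{theorem}\label{thm:odd}
Let $P=\{w_0,\dots,w_{2e}\}$ be a set of $2e+1$ points, $e\geq1$. If no non-constant polynomial of degree at most $e$ is real on $P$, then $P$ is $e$-universal. This hypothesis holds for almost every $(w_0,\dots,w_{2e})\in\C^{2e+1}$.
\end{theorem}
\begin{proof}
After a rigid motion, we may assume that $\gamma$ is tangent to the real axis at $0$. Choose a smooth function $\phi:\C\to\R$, equal to $1$ outside a disc, which has $\gamma$ as its regular zero set. Then $d\phi_0$ is a non-zero multiple of $\operatorname{Im}$. Let $E\cong\R^{2e}$ be the space of polynomials of degree at most $e$ that vanish at $w_0$, and define
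$$
\Phi:E\to\R^{2e},\qquad \Phi(p)=\big(\phi(p(w_1)),\dots,\phi(p(w_{2e}))\big).
$$
Since $\max_j|p(w_j)|$ is a norm on $E$, at each point of a large sphere some coordinate of $\Phi$ equals $1$. So the linear homotopy from $\Phi$ to the constant $(1,\dots,1)$ has no zeros on this sphere, and $\Phi$ has Brouwer degree $0$ on the ball that it bounds.

On the other hand, $\Phi(0)=0$. The kernel of $d\Phi_0$ consists of the $p\in E$ that are real on $P$, so it is trivial. Thus the origin is an isolated zero of local degree $\pm1$, and $\Phi$ has another zero $p$. This polynomial is non-constant and $p(P)\subset\gamma$.

For the last assertion, note that $\operatorname{Im}p$ is a real combination of the $2e+1$ functions $1$, $\operatorname{Re}z^k$, $\operatorname{Im}z^k$, $1\leq k\leq e$. These are linearly independent. Hence the determinant of their values on $P$ is a non-zero real polynomial on $\C^{2e+1}$, and the hypothesis holds wherever it does not vanish.
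\end{proof}

\begin{corollary}\label{cor:lift}
Let $P$ satisfy the hypothesis of Theorem \ref{thm:odd}, and let $r$ be a polynomial of degree $a\geq1$. Then every subset of $r^{-1}(P)$ is $d$-universal for $d\geq ae$.
\end{corollary}
\begin{proof}
Compose an inscription of $P$ with $r$.
\end{proof}

For instance, taking $r(z)=z^2$, we see that for even $d$ almost every centrally symmetric set of $2d+2$ points is $d$-universal.

\section{Universal sets that are not cyclically reducible}

We are ready to state the main theorem.

\begin{theorem}\label{thm:main}
For every $d\geq4$, $d\neq7$, there is a $d$-universal set of $2d+2$ points which is neither cyclic nor cyclically reducible. For $d=5$ one can take the set \eqref{eq:twelve}, which has no reduction.
\end{theorem}

\subsection{Reductions and field automorphisms}

Call two points of $Q$ {\it exchangeable} if some field automorphism of $\C$ interchanges them and fixes all other points of $Q$. Given a polynomial $s$, say that $q\in Q$ is {\it alone} if $s(u)\neq s(q)$ for every other $u\in Q$.

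\begin{lemma}\label{lem:exchange}
Let $(s,b)$ be a reduction of a set $Q$ of $2d+2$ points, and let $q,q'\in Q$ be exchangeable. Then one of the following holds:
\begin{enumerate}
\item $s(q)=s(q')$.
\item Both $q$ and $q'$ are alone.
\item $b=1$, $d$ is even, and $s$ is a quadratic polynomial in a polynomial $t$ of degree $d/2$ with $|t(Q)|\leq6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma$ be the automorphism, let $m=\deg s$ and let $Q'=Q\setminus\{q,q'\}$. Applying $\sigma$ to the coefficients of $s$ gives a polynomial $s^\sigma$ of degree $m$, with $s^\sigma(\sigma z)=\sigma(s(z))$. Choose $\mu\neq0$ so that $t=s^\sigma-\mu s$ has degree less than $m$.

Suppose first that $t$ is constant. Then $s(z)=s(z')$ implies $s(\sigma z)=s(\sigma z')$. So if one of $q,q'$ shares its value with a point of $Q'$, the other one has this value too. Hence (1) or (2) holds.

Suppose now that $0<\deg t<m$. On $Q'$ we have $s^\sigma=\sigma\circ s$, so $t$ is constant on the fibers of $s|_{Q'}$. Let $W$ be the space of polynomials of degree less than $2d$ that are constant on these fibers. Since $|Q'|=2d$, restriction to $Q'$ is injective on $W$, and so $\dim W\leq2b+2$. The polynomials
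$$
s^k,\quad s^kt,\qquad 0\leq k<2b,
$$
have $4b$ different degrees, all less than $2mb\leq2d$, and they belong to $W$. It follows that $b=1$ and that $1,t,s,st$ is a basis of $W$.

Now $t^2\in W$ and $\deg t<\deg t^2<\deg st$. Thus $t^2$ is a combination of $1,t,s$ in which $s$ does occur. So $s$ is quadratic in $t$, and $\deg t=m/2\leq d/2$. Finally, $t$ takes at most four values on the $2d$ points of $Q'$, which forces $\deg t\geq d/2$. This proves (3).
\end{proof}

\subsection{The set of twelve points}

\begin{proposition}\label{prop:twelve}
The set $Q$ of Example \ref{ex:twelve} has twelve points, is not cyclic and has no reduction for $d=5$.
\end{proposition}
\begin{proof}
Each of the primes $73$, $1093$, $13$, $3329$, $1409$, $1049$ occurs in exactly one of the norms $|y_j|^4$, and with exponent one. So no non-empty product of distinct $y_j^2$ is a square in $K=\Q(i)$. Consequently $K(y_1,\dots,y_6)/K$ has Galois group $(\Z/2)^6$, acting by changes of sign, and its elements extend to automorphisms of $\C$. Hence the twelve points are distinct, and the two endpoints of each chord are exchangeable.

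If $Q$ lay on a circle of center $c$ and radius $\rho$, the parallelogram law would give $|x_j-c|^2+|y_j|^2=\rho^2$. Then $x_j^2+|y_j|^2$ would be an affine function of $x_j$. But at $x_j=1,2,3$ its values lie in $(97,98)$, $(77,78)$ and $(73,74)$, respectively. So $Q$ is not cyclic.

Let $(s,b)$ be a reduction. By \eqref{eq:reduction}, either $b=2$ and $\deg s=2$, or $b=1$ and $\deg s\leq5$. Case (3) of Lemma \ref{lem:exchange} cannot occur, because $d$ is odd. Thus, for each chord, either $s$ takes the same value at both endpoints, in which case we say that the chord is collapsed, or both endpoints are alone.

If $b=2$, then $s|_Q$ has six fibers of two points each. So all chords are collapsed. This is impossible, since the chords collapsed by a quadratic polynomial all have the same center.

Let $b=1$, so that $|s(Q)|\leq4$. If two chords were not collapsed, $s$ would take at least five values. If exactly one were not, the other five would share at most two values. Three of them would then give six points in one fiber, contrary to $\deg s\leq5$. Hence all chords are collapsed.

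Subtract from $s$ a combination of $1,f,g$ so as to leave $h=a_3z^3+a_2z^2+a_1z$. By Lemma \ref{lem:values}, $h$ also collapses all the chords, which means that $a_3(3x_j^2+y_j^2)+2a_2x_j+a_1=0$. By \eqref{eq:curve}, the polynomial
$$
a_3(2x^3+\alpha x+\beta)+2a_2x^2+a_1x
$$
has six roots. So $h=0$, and $s$ is a non-constant combination of $1,f,g$.

We have thus found a non-constant affine function on $\C^2$ that takes at most four values at the six points $(F(x_j),G(x_j))$. It identifies at least two different pairs of them, so two of the fifteen slopes
$$
\frac{G(x_k)-G(x_j)}{F(x_k)-F(x_j)},\qquad j<k,
$$
must coincide. From the table in Example \ref{ex:twelve}, these slopes are
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
j\backslash k&2&3&4&5&6\\ \hline
1&3-\frac43i&4-2i&5-2i&-3+\frac{22}3i&-5+4i\\
2&&5-4i&6-\frac{11}3i&-2+17i&-4+8i\\
3&&&7-\frac{26}7i&-1+38i&-3+12i\\
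4&&&&\infty&-2+19i\\
5&&&&&-10+5i
\end{array}
$$
They are all different, and so there is no reduction.
\end{proof}

\begin{remark}
The example is not isolated. For a fixed partition of twelve distinct points, the existence of a non-constant polynomial of bounded degree that is constant on each part is a closed condition, given by the vanishing of minors. Hence every center-chord set with centers close enough to those of Example \ref{ex:twelve} is again non-cyclic and without reductions.
\end{remark}

\subsection{Lifts of five points}

Let $d=4$, $d=6$ or $d\geq8$. Put $a=\lfloor d/2\rfloor$ and $r(z)=z^a-z$. The number $\ell=2d+2-4a$ equals $2$ for even $d$ and $4$ for odd $d$, so that
$$
2\leq\ell\leq a,\qquad 2a\leq d<3a .
$$
Choose $P=\{w_0,\dots,w_4\}$ with the following properties:
\begin{enumerate}
\item[(a)] The $w_j$ are algebraically independent over $\Q$.
\item[(b)] $P$ satisfies the hypothesis of Theorem \ref{thm:odd} with $e=2$.
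\item[(c)] $P$ is not cyclic, and no quadratic polynomial maps it onto a cyclic set of at most four points.
\item[(d)] The set $r^{-1}(\{w_1,w_2,w_3\})$ is not cyclic.
\end{enumerate}

Each property holds almost everywhere in $\C^5$. This is clear for (a) and for the first half of (c), and it is part of Theorem \ref{thm:odd} for (b). For the second half of (c), a quadratic polynomial that identifies two points, say $w_0$ and $w_1$, is an affine function of $h(z)=(z-w_0)(z-w_1)$. For almost every $w_2,w_3$, the points $0,h(w_2),h(w_3)$ are distinct. They lie on at most one circle, and $w_4$ need only avoid its preimage under $h$. Likewise, for almost every $w_1,w_2$, at most one circle contains $r^{-1}(\{w_1,w_2\})$, and (d) holds if $w_3$ avoids its image under $r$.

By (a), no $w_j$ is a critical value of $r$. Let $B_j=r^{-1}(w_j)$ for $1\leq j\leq4$, and let $B_0$ consist of $\ell$ points of $r^{-1}(w_0)$. The set
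$$
Q=B_0\cup B_1\cup B_2\cup B_3\cup B_4
$$
has $2d+2$ points.

\begin{proposition}\label{prop:lift}
If $(s,b)$ is a reduction of $Q$, then $s=s_0\circ r$ for a polynomial $s_0$ of degree $1$ or $2$.
\end{proposition}
\begin{proof}
The critical points of $r$ are the $a-1$ roots of $az^{a-1}=1$, and the critical values $(1/a-1)z$ are distinct. By Hilbert's theorem on Morse polynomials (\cite[\S4.4]{Serre}), the Galois group of $r(z)-w$ over $k(w)$ is then the full symmetric group, for any field $k$ of characteristic zero and $w$ transcendental over $k$. Take $w=w_j$, and for $k$ take the algebraic closure of the field generated by the other four points of $P$. We conclude that any two points of the same $B_j$ are exchangeable.

Assume first that case (3) of Lemma \ref{lem:exchange} does not hold, which is automatic if $b\geq2$. Then, for each $j$, either $s$ is constant on $B_j$ or all points of $B_j$ are alone. Since $\deg s\geq2$, we have $b\leq a$, and so
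$$
|s(Q)|\leq2a+2<4a .
$$
Thus $s$ is constant on some $B_j$ with $j\geq1$. This gives $\deg s\geq a$ and $b\leq2$. If $b=2$, then $\deg s=a$, and $s$ minus a constant has the same roots as $r-w_j$. So $s$ is an affine function of $r$.

If $b=1$, then $s$ is non-constant on at most one $B_j$, for otherwise it would take at least five values. Hence it is constant on at least three of $B_1,\dots,B_4$. As $\deg s<3a$, we can write
$$
s(z)=\sum_{n=0}^{a-1}z^ns_n(r(z)),\qquad \deg s_n\leq2 .
$$
When $s$ is constant on the $a$ points of $B_j$, we have $s_n(w_j)=0$ for all $n\geq1$. So each $s_n$ with $n\geq1$ has three roots and vanishes, and $s=s_0\circ r$.

Assume finally that case (3) holds. Then $(t,2)$ is a reduction of $Q$. By what we have just shown, $t$ is an affine function of $r$, and hence $s$ is quadratic in $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $d=5$, combine Theorem \ref{thm:cc} and Proposition \ref{prop:twelve}.

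For the remaining degrees, take the set $Q$ just constructed. It is $d$-universal by (b) and Corollary \ref{cor:lift}, and it is not cyclic by (d). Let $(s,b)$ be a reduction. By Proposition \ref{prop:lift}, $s(Q)=s_0(P)$. If $\deg s_0=1$, this set is similar to $P$. If $\deg s_0=2$, then $2ab\leq d<3a$, so $b=1$ and $s_0(P)$ has at most four points. In both cases, (c) shows that $s(Q)$ is not cyclic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} T. Asano and Y. Ike, {\it The rectifiable rectangular peg problem}, arXiv:2412.21057.

\bibitem{CDR} M. Craizer, W. Domitrz and P. de M. Rios, {\it Even dimensional improper affine spheres}, J. Math. Anal. Appl. 421 (2015), 1803--1826.

\bibitem{Fukaya} K. Fukaya, {\it Application of Floer homology of Lagrangian submanifolds to symplectic topology}, in: Morse Theoretic Methods in Nonlinear Analysis and in Symplectic Topology, Springer, 2006, 231--276.

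\bibitem{GL21} J. E. Greene and A. Lobb, {\it The rectangular peg problem}, Ann. of Math. 194 (2021), 509--517.

\bibitem{GL23} J. E. Greene and A. Lobb, {\it Cyclic quadrilaterals and smooth Jordan curves}, Invent. Math. 234 (2023), 931--935.

\bibitem{GL24} J. E. Greene and A. Lobb, {\it Polynomial inscriptions}, arXiv:2412.09546.

\bibitem{Irie} K. Irie, {\it Chain level loop bracket and pseudo-holomorphic disks}, J. Topol. 13 (2020), 870--938.

\bibitem{Matschke} B. Matschke, {\it A survey on the square peg problem}, Notices Amer. Math. Soc. 61 (2014), 346--352.

\bibitem{Nielsen} M. J. Nielsen, {\it Triangles inscribed in simple closed curves}, Geom. Dedicata 43 (1992), 291--297.

\bibitem{Polterovich} L. Polterovich, {\it The surgery of Lagrange submanifolds}, Geom. Funct. Anal. 1 (1991), 198--210.

\bibitem{Pozniak} M. Po\'zniak, {\it Floer homology, Novikov rings and clean intersections}, in: Northern California Symplectic Geometry Seminar, Amer. Math. Soc. Transl. Ser. 2, 196 (1999), 119--181.

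\bibitem{Serre} J.-P. Serre, {\it Topics in Galois Theory}, Jones and Bartlett, 1992.

\end{thebibliography}

\end{document}
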